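\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Tight embeddings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real projective 3-space has classical tight smooth embeddings, while no lens space has a tight triangulation. Two questions lie between these facts: whether $\RP^3$ has a tight polyhedral embedding, and whether any other lens space has a tight embedding, polyhedral or smooth. We answer both. We construct a 12-vertex triangulation of $\RP^3$ in the boundary of the 6-dimensional cross polytope, and show that it is tightly embedded over every field of characteristic two. We then prove that, for $p\geq 3$, the lens space $L(p,q)$ has no tight polyhedral or smooth embedding, in any Euclidean space and over any field. As a consequence, we list all closed 3-manifolds with first Betti number one which have a tight polyhedral embedding.
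\end{abstract}

\noindent{\small {\em MSC 2020\,:} 53C42, 52B70, 57Q35.}

\section{Introduction}

Throughout, $\FF$ is a field, and manifolds are closed and connected. We use \v{C}ech cohomology and write $\beta_k(X)=\dim H^k(X;\FF)$. A lens space is a manifold $L(p,q)$ with $p\geq 2$; thus $H_1(L(p,q);\ZZ)=\ZZ_p$ and $L(2,1)=\RP^3$. A manifold $M\subseteq\RR^N$ is {\em polyhedral} if it is the carrier of a finite geometric simplicial complex, which we also call $M$. In that case $V$ is the vertex set of $M$, and $M[W]$ is the subcomplex induced on $W\subseteq V$.

The following notion grew out of the study of minimal total absolute curvature. We use it in the form given by Kuiper \cite{Kui}.

\begin{definition}
A manifold $M\subseteq\RR^N$ is {\em $\FF$-tight} if the restriction map $H^*(M;\FF)\to H^*(M\cap h;\FF)$ is onto for every closed half-space $h$. Equivalently, the inclusion $M\cap h\hookrightarrow M$ is injective on \v{C}ech homology. We call $M$ {\em tight} if it is $\FF$-tight for some $\FF$.
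\end{definition}

A basic problem of the subject is to decide which manifolds have tight embeddings; see \cite{Kui} for the smooth theory and \cite{BK,Ku,KL} for the polyhedral one. A tight homology sphere bounds a convex body. In dimension three, the next case to consider is that of the lens spaces.

\begin{prob}\label{prob:lens}
Which lens spaces have a tight embedding? In particular, does $\RP^3$ have a tight polyhedral embedding?
\end{prob}

The Veronese embedding of $\RP^3$ in $\RR^9$ is smooth and $\ZZ_2$-tight. To our knowledge, no tight polyhedral lens space was known, and no lens space had been excluded in arbitrary codimension. The closest results need stronger hypotheses. In the smooth category, Pinkall and Thorbergsson \cite{PT} classified the {\em taut} 3-manifolds (for which round balls replace half-spaces), and $\RP^3$ is the only lens space among them. In the polyhedral category, a tight manifold whose vertices are affinely independent is called a {\em tight triangulation}. Here \cite{BDS1}, completed by \cite{BDS2}, gives the following.

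\begin{proposition}[Bagchi-Datta-Spreer]\label{prop:BDS}
A $3$-manifold with a tight triangulation is $S^3$ or a connected sum of $S^2$-bundles over $S^1$. In particular, it is not a lens space.
\end{proposition}

In this paper we solve Problem \ref{prob:lens} in both categories. Our first main result (Theorem \ref{thm:RP3}) is a $\ZZ_2$-tight polyhedral embedding of $\RP^3$ in $\RR^6$. So Proposition \ref{prop:BDS} fails when the simplex is replaced by the cross polytope. Our second main result (Theorem \ref{thm:no}) is that no lens space $L(p,q)$ with $p\geq 3$ has a tight polyhedral or smooth embedding.

We start from the method of \cite{BDS1}. There, vertices are added to an induced subcomplex one at a time. Tightness makes the change in homology equal to the reduced homology of part of a vertex link, and the links are planar. Comparing the two orders in which a pair of vertices can be added then gives strong restrictions on the triangulation. In Section 2 we carry the first step over to arbitrary tight embeddings, where it gives control of {\em integral} cohomology. The second step cannot be copied, because most orders of the vertices are not induced by linear functions. In Section 4 we compare all the orders that are, by means of a sheaf on the space of half-spaces. The outcome is a monodromy which equals $\pm1$ and is congruent to $1$ modulo $p$. It has to take the value $-1$, and so $p=2$.

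Several other ideas are borrowed. The passage to top-sets is Kuiper's. The sheaf just mentioned is a Fourier-Sato transform \cite{KS}; it appears in applied topology as the persistent homology transform (see \cite{CMT}). The condition on quadruples in Lemma \ref{lem:triples} is the one studied by Frankl and F\"uredi \cite{FF}. Section 3 contains the construction, and Section 5 gives two examples.

\begin{remark}
Theorem \ref{thm:no} concerns polyhedral and smooth embeddings. We make no claim about immersions or about wild topological embeddings. We also leave open whether $\RP^d$ has a tight polyhedral embedding for $d\geq4$.
\end{remark}

\section{Preliminaries on tight embeddings}

\begin{notation}
For a compact set $K\subseteq \RR^N$ and an affine function $a$, the set $K(a):=\{z\in K: a(z)\leq 0\}$ is a {\em section} of $K$. If $M$ is polyhedral, we call $a$ (and $M(a)$) {\em regular} when $a$ vanishes at no vertex. If $M$ is smooth, we do so when $0$ is a regular value of $a|_M$.
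\end{notation}

If $M$ is polyhedral, then $M(a)$ deformation retracts onto $M[W]$, where $W=\{v\in V: a(v)\leq 0\}$. The next lemma is standard (cf.\ \cite{Ku}).

\begin{lemma}\label{lem:dual}
Let $M$ be a triangulated $3$-manifold and $W\subseteq V$. With $\ZZ_2$ coefficients, $H_k(M[W])\to H_k(M)$ is injective if and only if $H_{2-k}(M[V\setminus W])\to H_{2-k}(M)$ is injective.
\end{lemma}

\begin{proof}
The first map is injective if and only if $H_{k+1}(M)\to H_{k+1}(M,M[W])$ is onto. The complement of $M[W]$ deformation retracts onto $M[V\setminus W]$. So Lefschetz duality identifies the latter map with $H^{2-k}(M)\to H^{2-k}(M[V\setminus W])$.
\end{proof}

For the rest of this section, $M\subseteq\RR^N$ is an $\FF$-tight 3-manifold, polyhedral or smooth. The following lemma is our version of \cite[Lemma 3.2]{BDS1}.

\begin{lemma}\label{lem:steps}
Let $X=M(a)$ and $X'=M(b)$ be regular sections, with $X$ contained in the interior of $X'$ in $M$. If $\beta_k(X)=\beta_k(X')$, then $H^k(X',X;G)=0$ for every abelian group $G$.
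\end{lemma}

\begin{proof}
Since $b<0$ on $X$, the function $a-b$ is positive on $R=\{z\in M: a(z)\geq 0\geq b(z)\}$. Put $\varphi=a/(a-b)$ on $R$. For $0\leq s\leq 1$ we have
\[
X_s:=M((1-s)a+sb)=X\cup\{z\in R:\varphi(z)\leq s\}.
\]
Adding the same small affine function to $a$ and $b$ does not change the homotopy type of $(X',X)$. After a projective transformation, $\varphi$ is a height function, and this operation perturbs it arbitrarily among height functions. So we may assume that $\varphi$ is a Morse function (smooth case), or takes distinct values at the vertices in $R$ (polyhedral case).

Thus $X'$ is reached from $X$ in finitely many steps $X_s\subseteq X_{s'}$ between regular sections, each passing one critical level or one vertex. The groups $H_*(X_{s'},X_s;\ZZ)$ are free. In the smooth case this is Morse theory. In the polyhedral case, a vertex $v$ is added to a vertex set $W$, and
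\[
H_j(M[W\cup\{v\}],M[W];\ZZ)\cong\widetilde H_{j-1}({\rm lk}(v)[W];\ZZ).
\]
This group is free because ${\rm lk}(v)[W]$ is a subcomplex of a 2-sphere.

By tightness, $H_*(X_s;\FF)\to H_*(X_{s'};\FF)$ is injective. Hence $H_k(X_{s'},X_s;\ZZ)$ has rank $\beta_k(X_{s'})-\beta_k(X_s)$. These ranks are non-negative and add up to zero, so they all vanish. Therefore $H^k(X_{s'},X_s;G)=0$ at each step, and the exact sequences of triples give the result.
\end{proof}

\begin{definition}
A compact set $X\subseteq M$ is {\em admissible} if it has a basis of neighbourhoods in $M$ consisting of regular sections. A {\em top-set} of a compact set $K$ is a non-empty section $K(h)$, where $h\geq 0$ on $K$ and $h$ is not identically zero on $K$. The {\em iterated top-sets} of $M$ are $M$, its top-sets, their top-sets, and so on.
\end{definition}

\begin{lemma}\label{lem:top}
Every section of an iterated top-set of $M$ is admissible.
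\end{lemma}

\begin{proof}
The section $M(a)$ has the neighbourhoods $M(a-\varepsilon)$, $\varepsilon>0$, and almost all of them are regular. So it is admissible. Now suppose that all sections of $K$ are admissible, and let $X$ be the section by $a$ of a top-set $K(h)$. As $\lambda\to\infty$, the sets $K(a+\lambda h)$ decrease to $X$. So any open set containing $X$ contains one of them, and hence contains a regular section which is a neighbourhood of $X$.
\end{proof}

\begin{lemma}\label{lem:adm}
Let $X\subseteq X'$ be admissible sets.
\begin{enumerate}[{\rm (a)}]
\item The map $H^*(M;\FF)\to H^*(X;\FF)$ is onto.
\item If $\beta_k(X)=\beta_k(X')$, then $H^k(X',X;G)=0$ for every abelian group $G$. In particular, $\beta_k(X)=0$ implies $H^k(X;G)=0$.
\item The groups $H^k(X;\ZZ)$ are finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose decreasing neighbourhood bases $(X_m)$ of $X$ and $(X'_m)$ of $X'$, consisting of regular sections, with $X_m$ in the interior of $X'_m$. \v{C}ech cohomology is continuous, so (a) holds. The spaces $H^k(X_m;\FF)$ are successive quotients of $H^k(M;\FF)$. Hence $\beta_k(X_m)=\beta_k(X)$ for large $m$, and likewise for $X'$. Now (b) follows from Lemma \ref{lem:steps} in the limit; for its last statement, use the pair $\emptyset\subseteq X$. Finally, (b) shows that $H^*(X;\ZZ)\cong H^*(X_m;\ZZ)$ for large $m$, which gives (c).
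\end{proof}

\section{Order two}

In this section we construct a tight polyhedral $\RP^3$. We begin with the regular 24-cell (see \cite{Cox}). Its vertices are the unit quaternions $\pm1,\pm i,\pm j,\pm k$ and $\frac12(\pm1\pm i\pm j\pm k)$, and they form a group. We call the three cosets of $\{\pm1,\pm i,\pm j,\pm k\}$ {\em frames}. We need the following facts.
\begin{enumerate}[(1)]
\item Two vertices in the same frame are equal, opposite or orthogonal. Two vertices in different frames have inner product $\pm\frac12$, and they span an edge exactly when the sign is positive.
\item Three pairwise adjacent vertices span a triangle.
\item The facets are 24 octahedra. Each orthogonal pair $\{a,a'\}$ is a diagonal of exactly one of them. Its other four vertices are the vertices adjacent to both $a$ and $a'$.
\item Say that an orthogonal pair $\{a,a'\}$ has {\em type} $i$, $j$ or $k$ according as $a^{-1}a'$ is $\pm i$, $\pm j$ or $\pm k$. Then every octahedron has one diagonal of each type.
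\end{enumerate}
For (3) and (4) it is enough to inspect the octahedron with vertices $1$, $i$ and $\frac12(1+i\pm j\pm k)$. All others are obtained from it by left multiplications and cyclic permutations of $i,j,k$.

There are 12 opposite pairs $\pm O$ of octahedra. There are also 12 pairs of lines $\{\pm a,\pm a'\}$ for which $\{a,a'\}$ is orthogonal of type $i$ or $j$. By (4), the diagonals of each $\pm O$ give two of these pairs of lines. By (3), each pair of lines arises from two pairs of octahedra, namely those with diagonals $\{a,a'\}$ and $\{a,-a'\}$. A 2-regular bipartite graph has a perfect matching. So we can {\em choose} a diagonal of type $i$ or $j$ in every octahedron in such a way that
\begin{itemize}
\item the choice is invariant under $z\mapsto -z$, and
\item for each orthogonal pair $\{a,a'\}$ of type $i$ or $j$, exactly one of $\{a,a'\}$ and $\{a,-a'\}$ is chosen.
\end{itemize}

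\begin{notation}
Cut each octahedron into four tetrahedra around its chosen diagonal. Let $\widetilde P$ be the resulting triangulation of $S^3$, and put $P=\widetilde P/\{\pm1\}$.
\end{notation}

For every vertex $w$ of $\widetilde P$, the vertices $w$ and $-w$ are not adjacent and have no common neighbour. Therefore $P$ is a simplicial complex, and it triangulates $\RP^3$. It has 12 vertices. Its only non-edges are the six pairs of type $k$, which partition the vertex set. We send these six pairs to $\pm e_1,\dots,\pm e_6$. This realizes $P$ as a subcomplex of the boundary of the cross polytope in $\RR^6$.

A {\em clique} of $P$ is a set of pairwise adjacent vertices. A clique of size three is {\em even} if it lifts to a 3-cycle of $\widetilde P$, and {\em odd} otherwise. So the odd triples are those whose 3-cycle is non-zero in $H_1(P;\ZZ_2)$. In particular, every clique of size four contains an even number of odd triples.

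\begin{lemma}\label{lem:triples}
{\rm (a)} Every even triple is a triangle of $P$.

{\rm (b)} No clique of size four has all four of its triples odd.
\end{lemma}

\begin{proof}
A clique has at most two vertices from each frame, since any three lines of a frame include a pair of type $k$.

(a) Lift the triple to a 3-cycle of $\widetilde P$. If its vertices lie in three different frames, use (2). Otherwise it consists of a chosen diagonal $\{a,a'\}$ and a vertex $b$ adjacent to both ends. By (3), $b$ belongs to the octahedron of this diagonal. So $aa'b$ is a triangle.

(b) Suppose first that the clique is represented by $a,a',b,c$, with $a,a'$ in one frame and $b,c$ in the other two. Choose signs so that $b\cdot c=a\cdot b=a'\cdot b=\frac12$. If $abc$ is odd, then $a\cdot c=-\frac12$. This gives $a\cdot(b-c)=1$, and so $a=b-c$. Hence $abc$ and $a'bc$ are not both odd.

Now suppose that the clique is represented by $a,a'$ in one frame and $b,b'$ in another. Choose signs so that $\{a,a'\}$ is a chosen diagonal and $a\cdot b=a\cdot b'=\frac12$. Assume that $aa'b$ and $aa'b'$ are odd. Then $b$ and $b'$ are both adjacent to $-a'$. So they lie in the octahedron $O$ with diagonal $\{a,-a'\}$, and they form a second diagonal of $O$. Neither of these two diagonals has type $k$, and $\{a,-a'\}$ is not chosen. Therefore $\{b,b'\}$ is the chosen diagonal of $O$. Thus $abb'$ is a triangle, and so it is even.
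\end{proof}

\begin{lemma}\label{lem:clique}
For every clique $W$, the map $H_1(P[W];\ZZ_2)\to H_1(P;\ZZ_2)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $W$ is non-empty. Fix $v\in W$. The space $H_1(P[W];\ZZ_2)$ is spanned by the classes $[vxy]$ of the 3-cycles through $v$. Let $\Gamma$ be the graph on $W\setminus\{v\}$ whose edges are the pairs $xy$ with $vxy$ odd. By Lemma \ref{lem:triples}\,(a), $[vxy]=0$ unless $xy\in\Gamma$. Also, a triple in $W\setminus\{v\}$ is odd exactly when it contains an odd number of edges of $\Gamma$.

Let $xy$ and $yz$ be distinct edges of $\Gamma$. Then $xz\notin\Gamma$, by Lemma \ref{lem:triples}\,(b) applied to $\{v,x,y,z\}$. So $vxz$ and $xyz$ are even, hence triangles, and therefore $[vxy]=[vyz]$. Next, suppose that two edges lie in different components of $\Gamma$. Then all four triples of their endpoints are odd, contrary to Lemma \ref{lem:triples}\,(b).

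It follows that all edges of $\Gamma$ give the same class. So $H_1(P[W];\ZZ_2)$ is either zero or spanned by one odd triple, whose class in $H_1(P;\ZZ_2)$ is non-zero.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:RP3}
The polyhedral embedding $P\subseteq\RR^6$ of $\RP^3$ is tight over every field of characteristic two.
\end{theorem}

\begin{proof}
It suffices to work over $\ZZ_2$. Let $a$ be an affine function and $W=\{v\in V:a(v)\leq 0\}$. We must show that $H_*(P[W])\to H_*(P)$ is injective. If $a(0)>0$, then $W$ contains no pair $\pm e_r$. If $a(0)\leq 0$, then $V\setminus W$ contains no such pair. So $W$ or $V\setminus W$ is a clique.

The complex induced on a clique is connected or empty. The complement of a clique has at least six vertices, and each vertex has only one non-neighbour, so the complex induced on it is connected too. This gives injectivity in degree $0$ for both $W$ and $V\setminus W$. By Lemma \ref{lem:dual}, it also gives injectivity in degree $2$. Degree $1$ follows from Lemmas \ref{lem:clique} and \ref{lem:dual}. Degree $3$ is trivial, since $P$ has no 4-faces.
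\end{proof}

\section{Order at least three}

In this section we suppose that $M\subseteq\RR^N$ is an $\FF$-tight polyhedral or smooth copy of $L(p,q)$, with $p\geq 3$, and we derive a contradiction.

Since $H^2(M;\ZZ)=\ZZ_p$ is non-zero, Lemma \ref{lem:adm}\,(b) gives $\beta_2(M)\neq0$. So the characteristic of $\FF$ is a prime dividing $p$, and $\beta_k(M)=1$ for $0\leq k\leq 3$. Let $\tilde x$ generate $H^1(M;\ZZ_p)$. Its Bockstein $\tilde y$ generates $H^2(M;\ZZ)$. The images $x$ and $y$ of these classes span $H^1(M;\FF)$ and $H^2(M;\FF)$, and $xy\neq0$ by Poincar\'e duality.

By Lemma \ref{lem:adm}\,(a), an admissible set $X$ has $\beta_k(X)=1$ if the $k$-th of the classes $1,x,y,xy$ (counting from zero) is non-zero on $X$. Otherwise $\beta_k(X)=0$. We call $X$ {\em circular} if $\beta_1(X)=1$ and $\beta_2(X)=0$.

\begin{lemma}\label{lem:circ}
Let $X$ be admissible.
\begin{enumerate}[{\rm (a)}]
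\item $\beta_0(X)\geq\beta_1(X)\geq\beta_2(X)\geq\beta_3(X)$.
\item If $X$ is circular, then $H^1(X;\ZZ)\cong\ZZ$, and $\tilde x$ restricts to a generator of $H^1(X;\ZZ_p)=H^1(X;\ZZ)\otimes\ZZ_p$.
\item If $X\subseteq X'$ are both circular, then $H^1(X';\ZZ)\to H^1(X;\ZZ)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:adm} throughout. In (a), only the middle inequality needs proof. If $\beta_1(X)=0$, then $H^1(X;\ZZ_p)=0$. So $\tilde x$ vanishes on $X$, and hence so do $\tilde y$ and $y$.

If $X$ is circular, then $H^2(X;\ZZ)=0$. So $H^1(X;\ZZ)$ is a finitely generated torsion-free group of rank $\beta_1(X)=1$, and $H^1(X;\ZZ_p)$ is its reduction modulo $p$. Since $H^1(M,X;\ZZ_p)=0$, the map $H^1(M;\ZZ_p)\to H^1(X;\ZZ_p)$ is injective. Both groups have order $p$, which proves (b). Part (c) holds because $H^*(X',X;\ZZ)=0$.
\end{proof}

\begin{notation}
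Among the iterated top-sets of $M$ with $\beta_2=1$, let $K$ be one whose affine hull has the least dimension $n$. (Possibly $K=M$.) We identify this affine hull with $\RR^n$, and let $A$ be the vector space of affine functions on it. We write the elements of $A$ as pairs $(u,t)$, standing for $u-t$, where $u$ is linear and $t\in\RR$. Put
\[
Z_k:=\{a\in A:\beta_k(K(a))=1\},\qquad 0\leq k\leq 3.
\]
\end{notation}

All sections of $K$ are admissible, by Lemma \ref{lem:top}. So $Z_0\supseteq Z_1\supseteq Z_2\supseteq Z_3$. A proper closed subset of $M$ has no cohomology in degree three, so $Z_3$ is empty unless $K=M$.

Suppose that $Z_k$ is non-empty. The number $\beta_k(K(u-t))$ is non-decreasing in $t$, and it is continuous from the right, by the continuity of \v{C}ech cohomology. Hence
\[
Z_k=\{(u,t):t\geq t_k(u)\}
\]
for a real function $t_k$ with $t_k(0)=0$. Comparing nested sections gives $|t_k(u)-t_k(u')|\leq\max_K|u-u'|$. So $t_k$ is continuous, and $Z_k$ is closed and contractible.

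\begin{lemma}\label{lem:gap}
{\rm (a)} We have $n\geq 4$, and $t_0(u)<t_2(u)$ for all $u\neq0$.

{\rm (b)} If $K=M$, then $n\geq5$, and $t_1(u)<t_3(u)$ for all $u\neq0$.
\end{lemma}

\begin{proof}
(a) Since $y$ is non-zero on $K$, the class $\tilde y$ restricts to a non-zero torsion element of $H^2(K;\ZZ)$. By Alexander duality, this group is free for compact subsets of $\RR^3$. So $n\geq4$. For $u\neq0$, the section $K(u-t_0(u))$ is a top-set of $K$. Its affine hull has smaller dimension, so it has $\beta_2=0$. Thus $t_0(u)<t_2(u)$.

(b) If an orientable 3-manifold embeds in $\RR^4$, then the torsion of its first homology has the form $G\oplus G$ (Hantzsche \cite{Ha}). So $n\geq5$. Let $u\neq0$, and take $t$ slightly smaller than $t_3(u)=\max_M u$. By (a), applied to $-u$, the class $y$ vanishes on $M\cap\{u\geq t\}$. Since $xy\neq 0$, the class $x$ does not vanish on $M\cap\{u\leq t\}$. Thus $t_1(u)\leq t<t_3(u)$.
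\end{proof}

We now assemble the sections of $K$ into one object. For a locally closed set $Z$, let $\FF_Z$ be the constant sheaf on $Z$, extended by zero. Morphisms of complexes of sheaves are taken in the derived category. Put
\[
I:=\{(z,a)\in K\times A: a(z)\leq0\},\qquad \cG:=R\rho_*\FF_I,\qquad \cG_\ZZ:=R\rho_*\ZZ_I,
\]
where $\rho:I\to A$ is the projection. Since $\rho$ is proper, the stalk at $a$ of the cohomology sheaf $\cH^k(\cG)$ is $H^k(K(a);\FF)$, and similarly for $\cG_\ZZ$. Classes on $M$ pull back to $I$. In particular, $1$, $x$, $y$ and $xy$ give surjections $\FF_A\to\cH^k(\cG)$, and these identify
\begin{equation}\label{eq:layers}
\cH^k(\cG)=\FF_{Z_k},\qquad 0\leq k\leq 3.
\end{equation}

A complex of sheaves on a real vector space is {\em conic} if its cohomology sheaves are constant along open rays from the origin. We need the following result; see \cite[Theorem 3.7.9]{KS}.

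\begin{proposition}[Fourier-Sato]\label{prop:FS}
Let $p_1$ and $p_2$ be the projections of $A^*\times A$, and let $Q=\{(c,a):c(a)\leq0\}$. Then $\mathcal F\mapsto Rp_{2!}(p_1^{-1}\mathcal F\otimes\FF_Q)$ is an equivalence between the derived categories of conic complexes, bounded below, on $A^*$ and on $A$.
\end{proposition}

\begin{lemma}\label{lem:indec}
The complex $\cG$ is not a direct sum of two non-zero complexes.
\end{lemma}

\begin{proof}
Let $C\subseteq A^*$ be the set of functionals $a\mapsto\lambda a(z)$, with $z\in K$ and $\lambda>0$. It is locally closed, conic and homeomorphic to $K\times\RR$. The set $(C\times A)\cap Q$ is homeomorphic to $I\times\RR$ over $A$. So the transform of $\FF_C$ is $\cG[-1]$. Since $K$ is connected, Proposition \ref{prop:FS} gives
\[
\Hom(\cG,\cG)=\Hom(\FF_C,\FF_C)=H^0(C;\FF)=\FF.
\]
Thus $\cG$ has no idempotent endomorphism other than $0$ and $1$.
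\end{proof}

Put $U=A\setminus Z_2$ and $B=Z_1\setminus Z_2$. So $B$ is closed in the open set $U$, and it consists of the functions $a$ for which $K(a)$ is circular. By Lemma \ref{lem:adm}\,(b), the restrictions of $\cG$ and $\cG_\ZZ$ to $U$ have cohomology only in degrees $0$ and $1$, and their first cohomology sheaves vanish off $B$. Hence truncation gives a map
\[
\theta:H^2(U;\cG)\longrightarrow H^1(B;\cH^1(\cG)),
\]
and a corresponding map $\theta_\ZZ$ for $\cG_\ZZ$. The next lemma is the only place where $p\geq3$ is used.

\begin{lemma}\label{lem:mono}
The sheaf $\cH^1(\cG_\ZZ)$ is constant on $B$, with stalk $\ZZ$. Consequently, $\theta(y)=0$.
\end{lemma}

\begin{proof}
Let $a\in B$, and choose $\varepsilon>0$ with $a-\varepsilon\in B$. For all $a'$ near $a$ we have $K(a')\subseteq K(a-\varepsilon)$. So a generator of $H^1(K(a-\varepsilon);\ZZ)$ defines a section of $\cH^1(\cG_\ZZ)$ near $a$. By Lemma \ref{lem:circ}, this section generates the infinite cyclic stalk at every nearby point of $B$. Thus $\cH^1(\cG_\ZZ)$ is a local system on $B$ with stalk $\ZZ$, and its monodromy along any loop is $\pm1$.

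By Lemma \ref{lem:circ}\,(b), $\tilde x$ defines a global section of the reduction of this local system modulo $p$, and that section generates every stalk. So the monodromy is congruent to $1$ modulo $p$. As $p\geq3$, it equals $1$. This proves the first statement.

It follows that $\theta_\ZZ(\tilde y)$ lies in $H^1(B;\ZZ)$, which is torsion-free. Since $p\tilde y=0$, we get $\theta_\ZZ(\tilde y)=0$. But $\theta(y)$ is the image of $\theta_\ZZ(\tilde y)$ under the map $\cG_\ZZ\to\cG$. So $\theta(y)=0$.
\end{proof}

\begin{lemma}\label{lem:ext}
The three groups $\Ext^3(\FF_{Z_2},\FF_{Z_0})$, $\Ext^3(\FF_{Z_3},\FF_{Z_1})$ and $\Ext^4(\FF_{Z_3},\FF_{Z_0})$ are zero.
\end{lemma}

\begin{proof}
We may ignore the last two groups unless $K=M$. Let $j<k$ and $r\geq2$. Since $Z_j$ is contractible,
\[
\Ext^r(\FF_{Z_k},\FF_{Z_j})=H^r(Z_j,Z_j\setminus Z_k;\FF)\cong H^{r-1}(Z_j\setminus Z_k;\FF).
\]
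The set $Z_j\setminus Z_k$ is homeomorphic to $\{u:t_j(u)<t_k(u)\}\times[0,1)$. For $(j,k)=(0,2)$, $(1,3)$ and $(0,3)$, Lemma \ref{lem:gap} shows that it is homotopy equivalent to $S^{n-1}$. So the first two groups are $H^2(S^{n-1};\FF)$, which vanishes as $n\geq4$. The third is $H^3(S^{n-1};\FF)$, which vanishes as $n\geq5$ when $K=M$.
\end{proof}

\begin{lemma}\label{lem:split}
The complex $\cG$ is isomorphic to $\tau_{\leq1}\cG\oplus\tau_{\geq2}\cG$, where $\tau$ denotes truncation.
\end{lemma}

\begin{proof}
First consider $\cG'=\tau_{\geq1}\tau_{\leq2}\cG$. By \eqref{eq:layers}, there is a distinguished triangle
\[
\FF_{Z_1}[-1]\longrightarrow\cG'\stackrel{\pi}{\longrightarrow}\FF_{Z_2}[-2]\stackrel{\kappa}{\longrightarrow}\FF_{Z_1}.
\]
We claim that $\kappa=0$. The class $y$ is a morphism $\FF_A[-2]\to\cG$. It factors through $\tau_{\leq2}\cG$, and so it induces a morphism $y':\FF_A[-2]\to\cG'$. The composite $\pi y'$ is given by the surjection $\FF_A\to\FF_{Z_2}$. The restriction of $y'$ to $U$ is $\theta(y)$, which is zero by Lemma \ref{lem:mono}. The exact sequence $0\to\FF_U\to\FF_A\to\FF_{Z_2}\to0$ now shows that $y'$ factors through a morphism $s:\FF_{Z_2}[-2]\to\cG'$. Then $\pi s$ is the identity, and so $\kappa=\kappa\pi s=0$.

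Now let $\delta:\tau_{\geq2}\cG\to(\tau_{\leq1}\cG)[1]$ be the connecting morphism of $\cG$. We have distinguished triangles
\[
\FF_{Z_2}[-2]\to\tau_{\geq2}\cG\to\FF_{Z_3}[-3]\stackrel{+1}{\longrightarrow}
\qquad\mbox{and}\qquad
\FF_{Z_0}[1]\to(\tau_{\leq1}\cG)[1]\to\FF_{Z_1}\stackrel{+1}{\longrightarrow}.
\]
Let $\delta_2$ be the restriction of $\delta$ to $\FF_{Z_2}[-2]$. Its composite with the map to $\FF_{Z_1}$ is $\kappa=0$. So $\delta_2$ comes from $\Ext^3(\FF_{Z_2},\FF_{Z_0})$, and it vanishes by Lemma \ref{lem:ext}. Hence $\delta$ comes from $\Hom(\FF_{Z_3}[-3],(\tau_{\leq1}\cG)[1])$. This group lies in an exact sequence between $\Ext^4(\FF_{Z_3},\FF_{Z_0})$ and $\Ext^3(\FF_{Z_3},\FF_{Z_1})$, so it is zero as well. Thus $\delta=0$, and $\cG$ splits.
\end{proof}

This brings us to the second main result.

\begin{theorem}\label{thm:no}
If $p\geq3$, then $L(p,q)$ has no tight polyhedral or smooth embedding in any Euclidean space.
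\end{theorem}

\begin{proof}
Suppose that it has one. As $Z_0$ and $Z_2$ are non-empty, both summands in Lemma \ref{lem:split} are non-zero. This contradicts Lemma \ref{lem:indec}.
\end{proof}

\begin{corollary}\label{cor:lens}
For a lens space $L$, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $L$ has a tight polyhedral embedding.
\item $L$ has a tight smooth embedding.
\item $L=\RP^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:no} shows that each of (a) and (b) implies (c). The converses are given by Theorem \ref{thm:RP3} and the Veronese embedding.
\end{proof}

\begin{corollary}
Let $M$ be a $3$-manifold with $\beta_1(M)=1$. Then $M$ has an $\FF$-tight polyhedral embedding if and only if either
\begin{enumerate}[{\rm (i)}]
\item $M=S^2\times S^1$, or
\item ${\rm char}(\FF)=2$, and $M$ is $\RP^3$ or the non-orientable $S^2$-bundle over $S^1$.
\end{enumerate}
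\end{corollary}

\begin{proof}
Let $M$ be $\FF$-tight, and order its vertices by a generic linear function. Passing a vertex $v$, with set of predecessors $W$, attaches a ball along a neighbourhood of ${\rm lk}(v)[W]$. This amounts to attaching $\dim\widetilde H_{k-1}({\rm lk}(v)[W];\FF)$ handles of index $k$, for each $k$. As in Lemma \ref{lem:steps}, the total number of $k$-handles is $\beta_k(M)$.

The last vertex gives a 3-handle. So $\beta_3(M)=1$, and then $\beta_2(M)=\beta_1(M)=1$ by duality. Thus there is one handle of each index, and $M$ has a Heegaard splitting of genus one. So $M$ is a lens space or an $S^2$-bundle over $S^1$. By Theorem \ref{thm:no}, the only possible lens space is $\RP^3$. Both it and the non-orientable bundle have $\beta_1=\beta_3=1$ only in characteristic two.

Conversely, the product of the boundaries of a tetrahedron and a triangle is a tight $S^2\times S^1$ over every field. Walkup's 9-vertex triangulation of the non-orientable bundle \cite{Wa} is $\ZZ_2$-tight (see \cite{Ku} for both facts). The remaining case is Theorem \ref{thm:RP3}.
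\end{proof}

\section{Examples}

The first example writes out the complex of Section 3 for one choice of diagonals.

\begin{example}
Write $r$ for $e_r$ and $\bar r$ for $-e_r$. Let the symbol $(ab\,|\,cd\,|\,ef)$ stand for the four tetrahedra $abce$, $abcf$, $abde$ and $abdf$. They fill an octahedron with chosen diagonal $ab$. The 48 facets of $P$ are
\[
\begin{array}{lll}
(1\,2\,|\,3\,\bar4\,|\,6\,\bar6), & (\bar3\,4\,|\,1\,2\,|\,5\,\bar5), & (1\,\bar2\,|\,\bar5\,\bar6\,|\,3\,\bar3),\\[1mm]
(5\,6\,|\,1\,\bar2\,|\,4\,\bar4), & (3\,4\,|\,\bar5\,6\,|\,1\,\bar1), & (5\,\bar6\,|\,3\,4\,|\,2\,\bar2),
\end{array}
\]
together with their negatives. The three frames are $\{1,\bar1,2,\bar2\}$, $\{3,\bar3,4,\bar4\}$ and $\{5,\bar5,6,\bar6\}$. The face vector is $(12,60,96,48)$, and $P$ contains every edge of the cross polytope.

The link of the vertex $1$ contains the induced 4-cycle on $3,6,\bar4,\bar6$. By \cite[Corollary 3.6]{BDS1}, no link in a tight triangulation has an induced 4-cycle. There is no conflict, because this cycle contains the opposite vertices $6$ and $\bar6$, and no half-space cuts out exactly these four vertices.
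\end{example}

The second example shows that Theorem \ref{thm:no} does not extend from embeddings to arbitrary maps.

\begin{example}
Let $f:L(p,1)\to S^2\subseteq\RR^3$ be the circle bundle with Euler number $p$, and let the characteristic of $\FF$ divide $p$. The preimage of a closed half-space is empty, a fibre, a solid torus around a fibre, or the whole manifold. A fibre generates $H_1(L(p,1);\ZZ)$. So each preimage injects on homology with coefficients in $\FF$, and $f$ is an $\FF$-tight map for every $p$.
\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{BDS1} B. Bagchi, B. Datta, J. Spreer, Tight triangulations of closed 3-manifolds, {\em European J. Combin.} {\bf 54} (2016), 103--120.

\bibitem{BDS2} B. Bagchi, B. Datta, J. Spreer, A characterization of tightly triangulated 3-manifolds, {\em European J. Combin.} {\bf 61} (2017), 133--137; arXiv:1601.00065.

\bibitem{BK} T. F. Banchoff, W. K\"uhnel, Tight submanifolds, smooth and polyhedral, in {\em Tight and Taut Submanifolds}, MSRI Publ. {\bf 32}, Cambridge Univ. Press, 1997, 51--118.

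\bibitem{Cox} H. S. M. Coxeter, {\em Regular Polytopes}, 3rd ed., Dover, 1973.

\bibitem{CMT} J. Curry, S. Mukherjee, K. Turner, How many directions determine a shape and other sufficiency results for two topological transforms, {\em Trans. Amer. Math. Soc. Ser. B} {\bf 9} (2022), 1006--1043.

\bibitem{FF} P. Frankl, Z. F\"uredi, An exact result for 3-graphs, {\em Discrete Math.} {\bf 50} (1984), 323--328.

\bibitem{Ha} W. Hantzsche, Einlagerung von Mannigfaltigkeiten in euklidische R\"aume, {\em Math. Z.} {\bf 43} (1938), 38--58.

\bibitem{KS} M. Kashiwara, P. Schapira, {\em Sheaves on Manifolds}, Grundlehren Math. Wiss. {\bf 292}, Springer, 1990.

\bibitem{Ku} W. K\"uhnel, {\em Tight Polyhedral Submanifolds and Tight Triangulations}, Lecture Notes in Math. {\bf 1612}, Springer, 1995.

\bibitem{KL} W. K\"uhnel, F. H. Lutz, A census of tight triangulations, {\em Period. Math. Hungar.} {\bf 39} (1999), 161--183.

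\bibitem{Kui} N. H. Kuiper, Tight embeddings and maps. Submanifolds of geometrical class three in $E^N$, in {\em The Chern Symposium 1979}, Springer, 1980, 97--145.

\bibitem{PT} U. Pinkall, G. Thorbergsson, Taut 3-manifolds, {\em Topology} {\bf 28} (1989), 389--401.

\bibitem{Wa} D. W. Walkup, The lower bound conjecture for 3- and 4-manifolds, {\em Acta Math.} {\bf 125} (1970), 75--107.

\end{thebibliography}
}

\end{document}
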